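\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\Nw}{\mathcal N}

\begin{document}

\title{The Complexity of Newton's Method for Alexandrov Maps\\ and Discrete Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the optimal transport map from a log-concave measure to $k$ points can be computed by $O(\sqrt k)$ Newton steps, up to logarithms of the smallest masses and a double logarithm of the accuracy. The constant is absolute. A planar example shows that $\sqrt k$ is the optimal order among Newton methods which keep their masses and targets comparable to $1/k$. We also bound the number of steps of the standard damped Newton method, and extend the $\sqrt k$ bound, with additional factors, to all positive continuous densities on a convex body.
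\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Alexandrov's version of the Minkowski problem asks for a piecewise linear convex function whose cells have given slopes and given volumes. Let $\mu=\sigma\,dx$ be a probability measure on $\R^n$ and let $p_1,\dots,p_k\in\R^n$ be distinct, $k\ge2$. For $h\in\R^k$ put
\[
u_h(x)=\max_i\{x\cdot p_i+h_i\},\quad W_i(h)=\{x\mid u_h(x)=x\cdot p_i+h_i\},\quad w_i(h)=\mu(W_i(h)).
\]
Write $w=(w_1,\dots,w_k)$ and $H=\{h\mid w_i(h)>0\text{ for all }i\}$. Let $\Delta$ be the set of probability vectors in $\R^k$ with positive entries, and let $m(B)=\min_iB_i$.

\medskip
\noindent{\bf Problem 1 (Alexandrov's problem).} {\it Given $A\in\Delta$, find $b\in\R^k$ with $w(b)=A$.}
\medskip

The gradient $\nabla u_b$ is then the optimal transport map from $\mu$ to $\sum A_i\delta_{p_i}$ for the quadratic cost \cite{AHA,Br}. Alexandrov \cite{Al} solved the problem for constant $\sigma$ on a polytope. The following variational solution is due to Gu, Luo, Sun and Yau \cite[Theorem 1.2]{GLSY}.

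\begin{theorem}[Gu--Luo--Sun--Yau]\label{thm:glsy}
Suppose $\mu$ has a positive continuous density on a compact convex domain $\Omega$. Then Problem 1 has a solution, unique modulo $(1,\dots,1)$. The solutions are the minimizers of $E(h)=\int u_h\,d\mu-A\cdot h$, and $E$ is strictly convex on $H\cap\{\sum h_i=0\}$.
\end{theorem}

They also found the Hessian $L(h)=Dw(h)$ of $E$. It is a graph Laplacian in which two cells with a common facet $F$ are joined with weight $|p_i-p_j|^{-1}\int_F\sigma$. On this basis they proposed to find $b$ by Newton's method. For $h\in H$ and $B\in\R^k$ with $\sum B_i=1$, the \emph{Newton step with target $B$} is
\[
\Nw(h,B)=h+v,\qquad\text{where}\quad L(h)v=B-w(h),\quad \textstyle\sum v_i=0 .
\]
It requires one power diagram and one linear system. Our main result says how many steps suffice.

\begin{theorem}\label{thm:main}
Let $\mu$ have a log-concave density on $\R^n$, let $A\in\Delta$ and $h^0\in H$, and put $a=m(A)$, $a_0=m(w(h^0))$. There are explicit targets $B^0,B^1,\ldots\in\Delta$, determined by $A$ and $w(h^0)$ alone, such that the iteration $h^{t+1}=\Nw(h^t,B^t)$ stays in $H$ and converges to a solution of Problem 1. For $0<\varepsilon\le1/10$ it satisfies $\|w(h^t)-A\|_1\le\varepsilon a$ whenever
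\begin{equation}\label{eq:main}
t\ \ge\ 8\sqrt k\,\Big(9+\log\frac1{ka}+\log\frac1{ka_0}\Big)+\Big\lceil\log_2\log_{10}\frac1\varepsilon\Big\rceil .
\end{equation}
\end{theorem}

This covers Alexandrov's case of constant density on a convex body. Given the masses, the bound does not involve the dimension, the measure or the positions of the points. If all initial and prescribed masses are comparable to $1/k$, it is $O(\sqrt k+\log\log(1/\varepsilon))$. In that range the order $\sqrt k$ cannot be improved, even for a crude accuracy and with a free choice of targets of size $O(1/k)$.

\begin{theorem}\label{thm:lower}
Let $\mu$ be the uniform measure on the pentagon $\Omega=\{(x,y)\mid |x|\le1,\ |x|\le y\le2\}$, let $k\ge100$ and $A=(1/k,\dots,1/k)$. There are points $p_1,\dots,p_k\in\R^2$ and a vector $h^0$ with $\frac1{2k}\le w_i(h^0)\le\frac3k$ for which the following holds. Let $K\ge3$ and let $h^{t+1}=\Nw(h^t,B^t)$, $0\le t<T$, be any Newton steps whose targets and iterates satisfy
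\[
B^t_i\le\frac Kk,\qquad w_i(h^t)\ge\frac1{Kk}\qquad\text{for all $i$ and $t$}.
\]
If $\|w(h^T)-A\|_1\le1/100$, then $T\ge10^{-5}K^{-9}\sqrt k$.
\end{theorem}

On this example the iteration of Theorem~\ref{thm:main} satisfies the hypotheses with $K=3$. Thus the worst case complexity of this class of methods is $\Theta(\sqrt k)$. We do not know whether the product of $\sqrt k$ and the logarithms in (\ref{eq:main}) is necessary for unbalanced masses.

The closest earlier result is that of Kitagawa, M\'erigot and Thibert \cite{KMT}. They proved that a damped Newton method converges globally at a linear rate, and locally with order $1+\alpha$ for $C^{0,\alpha}$ densities. Their costs and supports are more general than ours, but their constants depend on the geometry of the data, including the separation of the points. By combinatorial methods, Agarwal, Raghvendra, Shirzadian and Yao obtained plans with cost error $\varepsilon$ for general densities, given an integration oracle. Their running time is $k^{O(n)}\log(1/\varepsilon)$ on a fixed domain \cite{ARSY1}, and $O(k^4\log k\log(1/\varepsilon))$ in the plane \cite{ARSY2}. For the uniform measure on a fixed convex polygon, a Newton step takes $O(k^{3/2})$ arithmetic operations \cite{Au,LRT}. In that case Theorem~\ref{thm:main} gives $O(k^2)$ operations, up to the logarithms in (\ref{eq:main}).

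The proof of Theorem~\ref{thm:main} rests on two facts: each $w_i$ is log-concave, and $\sum w_i=1$. Such concavity properties have been used to study stability. Delalande \cite{De} applied the Pr\'ekopa--Leindler inequality to entropic transport. The preprint \cite{OA} sums a midpoint inequality over the cells to bound the variation of their moments by that of their masses; see also Ruan \cite{Ru}. Here the two facts bound the error of a Newton step. That bound takes the place of self-concordance in the classical short step path-following argument \cite{Re,NN}. Counting the segments of a path confined to a neighborhood, as in Theorem~\ref{thm:lower}, is also a known way to prove lower bounds for interior point methods \cite{ABGJ}.

\subsection{The damped Newton method}

The algorithm of \cite{KMT} is as follows. Put $\varepsilon_0=\frac12\min\{m(A),m(w(h^0))\}$. From $h$ it moves to $h'=\Nw(h,(1-\tau)w(h)+\tau A)$, where $\tau$ is the largest of $1,\frac12,\frac14,\dots$ such that
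\begin{equation}\label{eq:tests}
m(w(h'))\ge\varepsilon_0,\qquad |w(h')-A|\le(1-\tau/2)\,|w(h)-A| .
\end{equation}
Here $|\cdot|$ is the Euclidean norm. The authors remark that their lower bound on $\tau$ degrades as $k$ grows, and suggest that it might be controlled. We prove the following.

\begin{theorem}\label{thm:damped}
(a) Let $\mu$ have a log-concave density and let $0<\varepsilon\le1/2$. The damped method reaches $|w(h)-A|\le\varepsilon\varepsilon_0$ in at most
\[
\big\lceil16\,\varepsilon_0^{-2}\,|w(h^0)-A|^2\big\rceil+\big\lceil\log_2\log_2(1/\varepsilon)\big\rceil
\]
steps. This is $O(k+\log\log(1/\varepsilon))$ when all masses are comparable to $1/k$.

(b) On the example of Theorem~\ref{thm:lower}, it needs at least $c\sqrt k$ steps to reach $\|w(h)-A\|_1\le1/100$, where $c>0$ is absolute.

(c) For each $0<a\le1/100$ there is an example with $k=3$, $\mu$ uniform on a disk and $m(A)=m(w(h^0))=a$, on which it needs at least $a^{-1/4}/70$ steps to reach the same accuracy.
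\end{theorem}

By (b), no bound independent of $k$ holds for arbitrary configurations of points. The exact order for this particular damping rule, between $\sqrt k$ and $k$, remains open. On the examples in (c), the method of Theorem~\ref{thm:main} needs only $O(\log(1/a))$ steps.

\subsection{General densities}

Log-concavity can be removed at the price of further factors. For a compact convex domain $\Omega$, let
\[
\omega_{ij}=\max_{x,y\in\Omega}(x-y)\cdot(p_i-p_j),\qquad \omega_+=\max_{i\ne j}\omega_{ij},\qquad\omega_-=\min_{i\ne j}\omega_{ij}.
\]

\begin{theorem}\label{thm:general}
Let $\mu=\sigma\,dx$ be as in Theorem~\ref{thm:glsy} and $\kappa=\max_\Omega\sigma/\min_\Omega\sigma$. Let $A\in\Delta$, $h^0\in H$, $a=\min\{m(A),m(w(h^0))\}$ and $0<\varepsilon\le1/10$. Put $\Lambda=32nk^2\kappa^2\omega_+/(\omega_-\varepsilon^2)$. Then one can find $h$ with
\[
\mu\{\nabla u_h\ne\nabla u_b\}\le\varepsilon/2,\qquad\|w(h)-A\|_1\le\varepsilon
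\]
using $\lceil\kappa\log\Lambda\rceil$ evaluations of $w$ and
\[
O\Big(\kappa\log\Lambda\,\Big(\sqrt k\,\log\frac{2\kappa}{ka}+\log\log\Lambda\Big)\Big)
\]
Newton steps for the uniform measure on $\Omega$. The implied constant is absolute.
\end{theorem}

This applies in the full generality of Theorem~\ref{thm:glsy}, and no modulus of continuity of $\sigma$ enters. The method is mirror descent, analyzed by relative smoothness as in \cite{BBT,LFN}. The reference function is the energy of the uniform measure.

In \S2 we estimate the error of one Newton step. Theorems~\ref{thm:main}, \ref{thm:lower}, \ref{thm:damped} and \ref{thm:general} are proved in \S3, \S4, \S5 and \S6.

\section{Preliminary on cell masses and Newton steps}

In this section $\mu$ has a log-concave density $\sigma$. Distinct cells overlap only in hyperplanes, so $\sum w_i=1$, and $w$ is continuous by dominated convergence. We will often use that a vector $z$ with $\sum z_i=0$ satisfies
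\begin{equation}\label{eq:zero}
\max_i|z_i|\le\tfrac12\|z\|_1=\sum_i\max\{z_i,0\}.
\end{equation}

\subsection{Log-concavity of the masses}

Pr\'ekopa's theorem \cite{Pr} states that if $f(x,h)$ is log-concave in $(x,h)$, then $\int f(x,h)\,dx$ is log-concave in $h$. The set $\{(x,h)\mid x\in W_i(h)\}$ is defined by linear inequalities, so it is convex. Hence each $w_i$ is log-concave on $\R^k$, and $H$ is open and convex.

A point of $H$ is given by a standard rescaling. Suppose $\sigma>0$ near $x_0$ and put $h_i=-x_0\cdot p_i-s|p_i-p_1|^2/2$. The $W_i(h)$ are then the Voronoi cells of the points $x_0+s(p_i-p_1)$, and they have positive mass for small $s>0$.

Since $W_i(h)\subset\{x\mid x\cdot(p_i-p_j)\ge h_j-h_i\}$, we also have
\begin{equation}\label{eq:proper}
w_i(h)\to0\quad\text{as }h_j-h_i\to+\infty .
\end{equation}

\begin{proposition}\label{prop:tangent}
The map $w$ is differentiable on $H$. For $h\in H$ and $v\in\R^k$,
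\begin{equation}\label{eq:tangent}
w_i(h+v)\le w_i(h)\exp\frac{(L(h)v)_i}{w_i(h)} .
\end{equation}
The kernel of $L(h)$ is spanned by $(1,\dots,1)$, and its range is $\{z\mid\sum z_i=0\}$. In particular $\Nw(h,B)$ is well defined.
\end{proposition}

\begin{proof}
Since $\log w_i$ is concave and finite near $h$, the one-sided directional derivatives of $w_i$ exist and satisfy $w_i'(h;v)+w_i'(h;-v)\le0$. These $k$ numbers add up to zero, so each of them vanishes. A concave function with two-sided partial derivatives at a point is differentiable there \cite[Theorem 25.2]{Ro}. Thus $w$ is differentiable, and (\ref{eq:tangent}) is the tangent inequality for $\log w_i$.

Constant vectors lie in the kernel. Conversely, if $L(h)v=0$, then (\ref{eq:tangent}) gives $w_i(h+sv)\le w_i(h)$ for all $i$ and $s$. Both sides sum to one, so equality holds. Letting $s\to\infty$ and using (\ref{eq:proper}) shows that $v$ is constant. The range lies in $\{\sum z_i=0\}$ and has dimension $k-1$.
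\end{proof}

\subsection{The error of one Newton step}

For $B\in\Delta$ write $\|z\|_B=(\sum z_i^2/B_i)^{1/2}$. All our upper bounds come from the next estimate.

\begin{proposition}\label{prop:key}
Let $h\in H$, $\sum B_i=1$, and $B_i\le2w_i(h)$ for all $i$. Then
\[
\|w(\Nw(h,B))-B\|_1\le\tfrac32\,\|B-w(h)\|_{w(h)}^2 .
\]
\end{proposition}

\begin{proof}
Put $r_i=B_i/w_i(h)-1\le1$. The function $(e^r-1-r)/r^2$ is increasing and equals $e-2<3/4$ at $r=1$. So (\ref{eq:tangent}) gives
\[
w_i(\Nw(h,B))-B_i\le w_i(h)(e^{r_i}-1-r_i)\le\tfrac34\,w_i(h)r_i^2 .
\]
The left sides sum to zero. Now apply the equality in (\ref{eq:zero}).
\end{proof}

For the lower bounds we need to control the masses along an entire step.

\begin{lemma}\label{lem:segment}
Let $\mu$ be uniform on a planar convex body, and suppose $h$ and $h'=\Nw(h,B)$ lie in $H$. Every $g$ on the segment $[h,h']$ satisfies
\[
\min\{w_i(h),w_i(h')\}\le w_i(g)\le\frac{\max\{w_i(h),B_i\}^2}{w_i(h)} .
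\]
\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality, $\sqrt{w_i}$ is concave on $H$. This gives the lower bound. For $g=h+s(h'-h)$ it also gives
\[
\sqrt{w_i(g)}\le\frac{w_i(h)+\frac s2(B_i-w_i(h))}{\sqrt{w_i(h)}}\le\frac{\max\{w_i(h),B_i\}}{\sqrt{w_i(h)}}.\qedhere
\]
\end{proof}

\section{A proof of Theorem~\ref{thm:main}}

The proof has four steps. We first find how far the target may move in one Newton step. This defines a length for paths in $\Delta$. We then show that the path from $w(h^0)$ to $A$ through the uniform vector is short. Finally we keep the target at $A$ and obtain quadratic convergence.

\subsection{Moving the target}

Say that $h$ is \emph{close to} $B\in\Delta$ if $\|w(h)-B\|_1\le m(B)/10$. By (\ref{eq:zero}) this implies $w_i(h)\ge\frac{19}{20}B_i$, and so $h\in H$.

\begin{lemma}\label{lem:move}
Let $B,B'\in\Delta$ with $\|B'-B\|_B\le\frac17\sqrt{m(B)}$. If $h$ is close to $B$, then $\Nw(h,B')$ is close to $B'$.
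\end{lemma}

\begin{proof}
Write $m=m(B)$ and $w=w(h)$. We have $|B_i'-B_i|\le\frac17\sqrt{mB_i}\le\frac17B_i$. Hence $m(B')\ge\frac67m$ and $B_i'\le2w_i$. By (\ref{eq:zero}), $\|w-B\|_B^2\le\frac m{10}\cdot\frac m{20}\cdot\frac1m=\frac m{200}$. Proposition~\ref{prop:key} now gives
\[
\|w(\Nw(h,B'))-B'\|_1\le\frac32\cdot\frac{20}{19}\Big(\frac17+\frac1{\sqrt{200}}\Big)^2m<0.073\,m<\frac{m(B')}{10}.\qedhere
\]
\end{proof}

\subsection{The length of a path}

Define the length of a piecewise smooth path $B(s)$ in $\Delta$ by
\[
\ell=\int\frac{\|\dot B(s)\|_{B(s)}}{\sqrt{m(B(s))}}\,ds .
\]

\begin{lemma}\label{lem:arc}
If a path from $B$ to $B'$ has length at most $1/8$, then $\|B'-B\|_B\le\frac17\sqrt{m(B)}$.
\end{lemma}

\begin{proof}
The integrand is at least $|\dot B_i(s)|/B_i(s)$ for each $i$. So $B_i(s)\le e^{1/8}B_i$ along the path, and
\[
\|B'-B\|_B\le e^{1/16}\int\|\dot B(s)\|_{B(s)}\,ds\le e^{1/8}\sqrt{m(B)}\,\ell .
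\]
It remains to note that $e^{1/8}/8<1/7$.
\end{proof}

\subsection{A short path}

Let $U=(1/k,\dots,1/k)$.

\begin{lemma}\label{lem:short}
The segment from $A\in\Delta$ to $U$ has length at most $\sqrt k\,\big(1+\pi+\log\frac1{k\,m(A)}\big)$.
\end{lemma}

\begin{proof}
Put $B(s)=(1-s)A+sU$ and $\alpha=k\,m(A)$. We may assume $\alpha<1$, since otherwise $A=U$. Let $y(s)=k\,m(B(s))=\alpha+(1-\alpha)s$, and note that $y(s)\ge s$. Then
\[
\|U-A\|_{B(s)}^2\le\sum_i\frac{U_i^2}{B_i(s)}+\sum_i\frac{A_i^2}{B_i(s)}\le\frac1{y(s)}+\frac1{1-s}.
\]
Therefore
\[
\ell\le\sqrt k\int_0^1\Big(\frac1{y(s)}+\frac1{\sqrt{s(1-s)}}\Big)ds=\sqrt k\,\Big(\frac{\log(1/\alpha)}{1-\alpha}+\pi\Big).
\]
Since $\alpha\log(1/\alpha)\le1-\alpha$, the fraction is at most $1+\log(1/\alpha)$.
\end{proof}

Follow the segment from $w(h^0)$ to $U$ and then the segment from $U$ to $A$. Let $\ell$ be the total length, and cut the path into $T=\lceil8\ell\rceil$ arcs of equal length. By Lemma~\ref{lem:short},
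\[
T\le8\sqrt k\,\Big(9+\log\frac1{ka}+\log\frac1{ka_0}\Big).
\]
Let $B^0,\dots,B^{T-1}$ be the terminal points of the arcs, and put $B^t=A$ for $t\ge T$. The vector $h^0$ is close to $w(h^0)$. By Lemmas~\ref{lem:move} and \ref{lem:arc}, each $h^{t+1}$ is close to $B^t$. In particular all iterates lie in $H$, and $h^T$ is close to $A$.

\subsection{Quadratic convergence}

For $t\ge T$ put $x_t=\|w(h^t)-A\|_1/a\le1/10$. Proposition~\ref{prop:key} and (\ref{eq:zero}) give
\[
a\,x_{t+1}\le\frac32\cdot\frac{(ax_t)(ax_t/2)}{19a/20}\le a\,x_t^2 .
\]
Hence $x_{T+j}\le10^{-2^j}$, which proves the bound (\ref{eq:main}).

The sum $\sum_ih_i^t$ is constant, so the sequence $h^t$ is bounded by (\ref{eq:proper}). Each of its limit points solves $w(b)=A$. If $b$ and $b'$ are two solutions, then log-concavity gives $w_i\ge A_i$ on $[b,b']$, and hence $w=A$ there. So $L(b)(b'-b)=0$ and $b'-b$ is constant. The limit point is therefore unique, and $h^t$ converges. \qed

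\section{A proof of Theorem~\ref{thm:lower}}

We arrange that about $\sqrt k/10$ cells must travel along the lower boundary of $\Omega$, from one side of the corner $(0,0)$ to the other. We first show that these cells stay in a thin boundary layer. A straight segment in $h$ cannot carry such a cell around the corner, so each of them must be near the corner at some iterate. There is room there for only a bounded number at a time.

\subsection{The example}

The pentagon has area $3$. The coordinate $x$ has density $(2-|x|)/3\le2/3$ under $\mu$, so
\begin{equation}\label{eq:cdf}
\mu\{x\le-0.1\}>0.43,\qquad\mu\{x\le0.1\}<0.57 .
\end{equation}
Put $\rho=k^{-1/2}$, $\gamma=\rho/20$, $N=\lfloor\sqrt k/10\rfloor$ and $M=k-N$. The $k$ points are
\[
P_l=(l/M,\,0),\quad1\le l\le M,\qquad\qquad Q_j=(q_j,-\gamma),\quad q_j=0.6+j\rho,\quad1\le j\le N .
\]
Note that $0.6<q_j\le0.7$. Let $M_1=\lfloor0.8M\rfloor$. Using Theorem~\ref{thm:glsy}, choose $h^0$ so that each $Q_j$ has mass $1/k$, each $P_l$ with $l\le M_1$ has mass $1/(2k)$, and the other $P_l$ share the rest equally. These last masses lie in $[1/k,3/k]$.

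Since $\|w(h^0)-A\|_1>1/100$, we have $T\ge1$. We may therefore assume
\begin{equation}\label{eq:small}
\rho\le10^{-5}K^{-9}.
\end{equation}
Let $\Gamma$ be the polygonal path with vertices $h^0,\dots,h^T$. By Lemma~\ref{lem:segment} and induction on $t$,
\begin{equation}\label{eq:masses}
\frac1{Kk}\le w_i(h)\le\frac{K^3}k\qquad\text{for all }h\in\Gamma\text{ and all }i.
\end{equation}

For $h\in\Gamma$, denote the height of $P_l$ by $h_l$ and that of $Q_j$ by $g_j$. On $[-1,1]$ define
\[
\varphi(x)=\max_l\{lx/M+h_l\},\qquad f_j(x)=q_jx+g_j-\varphi(x)-\gamma|x| .
\]
Each $f_j$ is concave. Let $C_j(h)$ be the part in $\Omega$ of the cell of $Q_j$. A point $(x,y)\in\Omega$ lies in $C_j(h)$ if and only if
\begin{equation}\label{eq:cell}
\gamma\,(y-|x|)\le f_j(x)\qquad\text{and}\qquad f_j(x)=\max_if_i(x).
\end{equation}
Let $I_l\subset[-1,1]$ be the interval on which $\varphi(x)=lx/M+h_l$. The part in $\Omega$ of the cell of $P_l$ lies in $I_l\times[0,2]$. So $|I_l|\ge1/(Kk)$, and $I_1,\dots,I_M$ tile $[-1,1]$ in this order.

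\subsection{The boundary layer}

\begin{lemma}\label{lem:layer}
Let $D=61K^4\rho$. For all $h\in\Gamma$ and all $j$ we have $f_j\le\gamma D$ on $[-1,1]$. Consequently $C_j(h)\subset\{|x|\le y\le|x|+D\}$.
\end{lemma}

\begin{proof}
A closed interval of length $r$ contains at most $Kkr+1$ break points of $\varphi$, and the slope of $\varphi$ jumps by $1/M\le2/k$ at each. Also $2/k\le\gamma$ by (\ref{eq:small}). Hence the jumps of $f_j'$ in such an interval add up to at most $2Kr+3\gamma$ in absolute value.

Let $\gamma d=f_j(x_0)$ be the maximum of $f_i(x)$ over all $i$ and $x$. The slope of $f_j$ is positive near $-1$ and negative near $1$. So $x_0$ is an interior point, and the one-sided slopes at $x_0$ enclose $0$. Put $z=\gamma/K$, and let $J\subset J'\subset[-1,1]$ be intervals of lengths $z$ and $2z$ with common endpoint $x_0$. On $J'$ we have $|f_j'|\le4Kz+3\gamma=7\gamma$, so
\begin{equation}\label{eq:flat}
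f_j\ge\gamma(d-14z)\quad\text{on }J'.
\end{equation}

We claim that $f_j=\max_if_i$ on $J$. Suppose $f_i>f_j$ at a point of $J$. The function $f_i-f_j$ is affine, is nonpositive at $x_0$, and has slope at least $\rho=20\gamma$ in absolute value. It therefore exceeds $20\gamma z$ at the far end of $J'$. By (\ref{eq:flat}), $f_i>\gamma d$ there, contrary to the choice of $d$.

By (\ref{eq:cell}) and (\ref{eq:flat}), $C_j(h)$ contains all $(x,y)$ with $x\in J$ and $0\le y-|x|\le\min\{1,d-14z\}$. The upper bound in (\ref{eq:masses}) gives
\[
\min\{1,d-14z\}\le\frac{3K^3}{kz}=60K^4\rho<1 .
\]
Thus $d\le60K^4\rho+14z\le D$.
\end{proof}

\subsection{Every cell $C_j$ changes side}

At $h^0$, let $\xi$ be the right endpoint of $I_{M_1}$. The set $\Omega\cap\{x<\xi\}$ is covered by the cells of $P_1,\dots,P_{M_1}$ and of the $Q_j$. Its mass is thus at most $M_1/(2k)+N/k\le0.41$, and $\xi<-0.1$ by (\ref{eq:cdf}). On $(-0.1,1)$ we then have $\varphi'\ge0.8$, so $f_j'\le-0.01$. For $x\ge0$, Lemma~\ref{lem:layer} and (\ref{eq:small}) give $f_j(x)\le\gamma D-0.001<0$. Hence $C_j(h^0)\subset\{x<0\}$.

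At $h^T$, let $\xi'$ be the right endpoint of $I_{M_2}$, where $M_2=\lfloor0.58M\rfloor$. The cells of $P_1,\dots,P_{M_2}$ lie in $\{x\le\xi'\}$ and have total mass at least $M_2/k-0.005\ge0.57$. So $\xi'>0.1$. On $(-1,0.1)$ we have $\varphi'\le0.58$, so $f_j'\ge0.01$. As before, $f_j(x)<0$ for $x\le0$. Hence $C_j(h^T)\subset\{x>0\}$.

\subsection{Counting the steps}

We claim that for each $j$, some $C_j(h^t)$ meets the strip $\{|x|\le D\}$. Suppose not. Each $C_j(h^t)$ is convex, so it lies on one side of the strip. By \S4.3 there is a $t$ with
\[
C_j(h^t)\subset\{x<-D\},\qquad C_j(h^{t+1})\subset\{x>D\}.
\]
Choose a point in each of these two sets. Both points have $y>D$, so some convex combination of them is $(0,y)$ with $y>D$. This point belongs to $C_j(h)$, where $h$ is the same convex combination of $h^t$ and $h^{t+1}$. That contradicts Lemma~\ref{lem:layer}, and the claim follows.

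Now fix $t$. By (\ref{eq:cell}), the projections of the sets $C_j(h^t)$ to the $x$-axis are intervals with disjoint interiors. By (\ref{eq:masses}) and Lemma~\ref{lem:layer}, each has length at least $3/(KkD)$. The number of them which meet $[-D,D]$ is therefore at most
\[
2+\tfrac23KkD^2\le2500K^9 .
\]
It follows that $\sqrt k/11\le N\le2500K^9(T+1)\le5000K^9T$, which proves the theorem. \qed

\section{A proof of Theorem~\ref{thm:damped}}

\subsection{The upper bound}

Let $h$ be an iterate and put $x=|w(h)-A|/\varepsilon_0$. We show that every $0<\tau\le1$ with $6\tau x^2\le1$ passes both tests in (\ref{eq:tests}). Such a $\tau$ satisfies $\tau x\le1/\sqrt6$.

Put $B=(1-\tau)w(h)+\tau A$ and $e=w(\Nw(h,B))-B$. Since $w_i(h)\ge\varepsilon_0$ and $|B_i-w_i(h)|\le\tau x\varepsilon_0$, Proposition~\ref{prop:key} applies. With (\ref{eq:zero}) it gives
\begin{equation}\label{eq:err}
\max_i|e_i|\le\tfrac34\tau^2x^2\varepsilon_0,\qquad|e|\le1.07\,\tau^2x^2\varepsilon_0 .
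\end{equation}
The first test holds because $B_i\ge(1+\tau)\varepsilon_0$ and $|e_i|\le\tau\varepsilon_0/8$. The second holds because $|B-A|=(1-\tau)x\varepsilon_0$ and $|e|\le\frac12\tau x\varepsilon_0$.

As long as $6x^2>1$, the accepted $\tau$ is thus at least $1/(12x^2)$. The next value $x'$ then satisfies
\[
x'^2\le(1-\tau/2)^2x^2\le(1-3\tau/4)\,x^2\le x^2-1/16 .
\]
So $6x^2\le1$ after at most $\lceil16\varepsilon_0^{-2}|w(h^0)-A|^2\rceil$ steps. From then on $\tau=1$. By (\ref{eq:err}), the number $y=1.07x<1/2$ satisfies $y'\le y^2$. This proves (a).

\subsection{The lower bounds}

In the planar uniform case, Lemma~\ref{lem:segment} shows that a damped step does not increase a mass $w_i\ge A_i$, and raises a mass $w_i<A_i$ to at most $A_i^2/\varepsilon_0$. The same is true at every point of the segment.

In the example of Theorem~\ref{thm:lower} we have $\varepsilon_0=1/(4k)$. All masses and all targets therefore lie in $[\frac1{4k},\frac4k]$. Theorem~\ref{thm:lower} with $K=4$ gives (b).

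For (c), take the unit disk and $p_1=(-1,0)$, $p_2=(1,0)$, $p_3=(0,-1)$. Let $w(h^0)=(\frac{1-a}2,\frac{1-a}2,a)$ and $A=(0.6-a,\,0.4,\,a)$. Then $\varepsilon_0=a/2$, so $0<w_3\le2a$ on the whole polygonal path of the iterates. With the linear functions $\xi=(h_1-h_2)/2$ and $\eta=h_3-(h_1+h_2)/2$, we have
\[
W_1(h)\subset\{x\le\xi\},\qquad W_3(h)=\{y\le\eta-|x-\xi|\}.
\]
At the start, $\xi=0$ by symmetry and uniqueness. At the end $w_1\ge0.585$, while $\mu\{x\le0.1\}<0.57$, so $\xi>0.1$.

Consider a point of the path with $0\le\xi\le0.1$, and put $d=\eta+\sqrt{1-\xi^2}$. If $d\le0$, the wedge $W_3$ lies below the tangent to the circle at $(\xi,-\sqrt{1-\xi^2})$, and $w_3=0$. So $d>0$. Put $d'=\min\{d,1\}$. The disk with center $(\xi,-\sqrt{1-\xi^2}+d'/2)$ and radius $d'/4$ lies in both $W_3$ and the unit disk. Hence $d'^2/16\le2a$, and so $d\le\sqrt{32a}$.

Suppose a straight piece of the path stays in $0\le\xi\le0.1$ and changes $\xi$ by $r$. The second derivative of $\sqrt{1-\xi^2}$ is at most $-1$, so $d\ge r^2/8$ at the midpoint of the piece. Thus $|r|\le7a^{1/4}$. At least $a^{-1/4}/70$ steps are needed to cross $[0,0.1]$. \qed

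\section{A proof of Theorem~\ref{thm:general}}

Let $\lambda$ be the uniform probability measure on $\Omega$, and put $\bar w_i(h)=\lambda(W_i(h))$. The set $H$ is the same for $\lambda$ and $\mu$. With $\theta=1/(\mathrm{vol}(\Omega)\max\sigma)\in[1/\kappa,1]$ we have
\begin{equation}\label{eq:compare}
\kappa^{-1}\lambda\le\theta\mu\le\lambda .
\end{equation}

\subsection{The iteration}

Given $h^t\in H$, put
\[
B^t=\bar w(h^t)-\theta w(h^t)+\theta A .
\]
By (\ref{eq:compare}), $B^t\in\Delta$ and $m(B^t)\ge a/\kappa$. Apply Theorem~\ref{thm:main} to $\lambda$, starting at $h^t$, with prescribed masses $B^t$ and accuracy $\delta=1/(\kappa\Lambda)$. Call the result $h^{t+1}$. The error $e^t=\bar w(h^{t+1})-B^t$ satisfies $\|e^t\|_1\le\delta\,m(B^t)$.

Thus $m(\bar w(h^t))\ge a/(2\kappa)$ for all $t\ge1$, and this also holds for $t=0$ by (\ref{eq:compare}). Each round therefore uses one evaluation of $w$ and $O(\sqrt k\log\frac{2\kappa}{ka}+\log\log\Lambda)$ Newton steps. We stop after $T=\lceil\kappa\log\Lambda\rceil$ rounds.

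\subsection{Contraction}

For $g,h\in\R^k$ define, almost everywhere,
\[
G_{g,h}(x)=u_g(x)-x\cdot p_i-g_i\ \ge0\qquad\text{for }x\in W_i(h).
\]
Put $D(g,h)=\int G_{g,h}\,d\lambda$ and $D'(g,h)=\theta\int G_{g,h}\,d\mu$. By (\ref{eq:compare}), $D/\kappa\le D'\le D$. Also
\[
D(g,h)=\int(u_g-u_h)\,d\lambda-\bar w(h)\cdot(g-h),
\]
and $D'$ satisfies the same formula with $\theta\mu$ and $\theta w$. For $h=h^t$ and $h'=h^{t+1}$, these formulas and $w(b)=A$ give
\begin{align*}
D(b,h)-D(b,h')-D(h',h)&=(\bar w(h')-\bar w(h))\cdot(b-h'),\\
D'(b,h)+D'(h',b)-D'(h',h)&=\theta\,(A-w(h))\cdot(b-h').
\end{align*}
The right sides differ by $e^t\cdot(b-h')$. Subtracting, we obtain
\begin{align*}
D(b,h')&=(D-D')(b,h)-(D-D')(h',h)-D'(h',b)-e^t\cdot(b-h')\\
&\le(1-1/\kappa)\,D(b,h)+|e^t\cdot(b-h')| .
\end{align*}

If $g\in H$, then $W_i(g)$ and $W_j(g)$ both meet $\Omega$. So $g_j-g_i$ lies in the interval $\{x\cdot(p_i-p_j)\mid x\in\Omega\}$, which has length $\omega_{ij}$. Hence any two entries of $b-h^t$ differ by at most $\omega_+$. This gives $D(b,h^0)\le\omega_+$. Since $\sum_ie_i^t=0$, it also gives $|e^t\cdot(b-h')|\le\delta\omega_+$. By induction,
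\begin{equation}\label{eq:D}
D(b,h^T)\le\omega_+\big(e^{-T/\kappa}+\kappa\delta\big)\le2\omega_+/\Lambda .
\end{equation}

\subsection{The error in the map}

Let $h=h^T$ and $Z=\{\nabla u_h\ne\nabla u_b\}$. For almost every $x\in W_i(h)\cap W_j(b)$ with $i\ne j$,
\[
G_{b,h}(x)=|x\cdot(p_i-p_j)+b_i-b_j| .
\]
Under $\lambda$, the function $x\cdot(p_i-p_j)$ has density at most $n/\omega_{ij}$. Indeed, $\Omega$ contains the two cones over any level section whose apexes are a maximum and a minimum point of this function.

For $\eta>0$, the set $Z$ is covered, up to a null set, by $\{G_{b,h}>\eta\}$ and the $\binom k2$ slabs $\{|x\cdot(p_i-p_j)+b_i-b_j|\le\eta\}$. Therefore
\[
\lambda(Z)\le\frac{D(b,h)}\eta+\frac{nk^2\eta}{\omega_-}.
\]
Using (\ref{eq:D}) and optimizing in $\eta$, we get
\[
\lambda(Z)\le2k\sqrt{\frac{2n\omega_+}{\omega_-\Lambda}}=\frac\varepsilon{2\kappa}.
\]
Since $\mu\le\kappa\lambda$, it follows that $\mu(Z)\le\varepsilon/2$ and $\|w(h)-A\|_1\le2\mu(Z)\le\varepsilon$. \qed

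\end{document}
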